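\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbK}{{\mathbb K}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\PT}{{\mathcal{PT}}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ri}{{\rm i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Real}{Re}

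\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Generic breakdown of real spectrum]
{Generic breakdown of real spectrum under $J$-self-adjoint
perturbations of multidimensional oscillators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_b=\frac12(-\Delta+\langle bx,x\rangle)$ be a harmonic oscillator
in $n\ge2$ dimensions and $W$ a real odd potential of at most polynomial
growth. The $\PT$-symmetric operator $A_b+\ri gW$ is said to have an
unbroken phase if its spectrum is real for all small $g$. We prove that,
unless $W$ is linear, the matrices $b$ with an unbroken phase form a
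meagre set. For every odd polynomial $W$ of degree $m\ge3$ this set also
has measure zero. Moreover, for almost every $b$, non-real eigenvalues
appear at energies $o(g^{-2/(m+n-2)})$ along a sequence $g\to0$, and the
exponent is optimal. The proof rests on a non-vanishing theorem for
resonant normal form coefficients of arbitrarily high order, obtained by
reduction modulo primes.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a self-adjoint operator commuting with a self-adjoint
involution $J$, and let $d$ be the distance between the spectra of the
parts of $A$ in the two eigenspaces of $J$. Albeverio, Motovilov and
Shkalikov \cite[Theorem 5.8]{AMS} showed that a positive $d$ protects
the reality of the spectrum: if $V$ is $J$-self-adjoint, anticommutes
with $J$, and $\|V\|<d/\pi$, then $A+V$ is similar to a self-adjoint
operator. Their example is the one-dimensional harmonic oscillator, with
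$J$ the parity and $V$ an odd imaginary potential.

We study the same example in dimension $n\ge2$. Let $\cM$ be the cone of
real positive definite $n\times n$ matrices. For $b\in\cM$, $g\in\bbR$
and a real odd function $W$, consider on $\fH=L_2(\bbR^n)$ the operator
\begin{equation}\label{L}
L(b,g)=A_b+\ri gW,\qquad
A_b=\tfrac12\bigl(-\Delta+\langle bx,x\rangle\bigr).
\end{equation}
It is $\PT$-symmetric, and it is $J$-self-adjoint for $(Jf)(x)=f(-x)$.
The eigenvalues of $b^{1/2}$ are called the frequencies. As soon as two
of them have an irrational ratio we have $d=0$, and the theorem above
does not apply. We say that \eqref{L} has an \emph{unbroken phase} if
$b$ belongs to
\[
\cU(W)=\{b\in\cM\mid \spec L(b,g)\subset\bbR
\text{ for all sufficiently small }g>0\}.
\]

For $n=1$ an unbroken phase exists for every bounded $W$. It also exists
for $W=x^3$ \cite{Shin}; see \cite{BB,DDT} for the origins of this
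subject. For $n\ge2$, Caliceti, Graffi and Sj\"ostrand \cite{CGS} proved
that it exists if $W$ is bounded and the frequencies are proportional to
odd integers. Polynomial interactions in several variables were
considered in \cite{BDMS}. Bender and Weir \cite{BW} singled out the
existence of an unbroken phase in higher dimensions as a decisive
question for $\PT$-symmetric quantum mechanics. From computations on
four cubic models they conjectured that it exists, and they suggested
that the phenomenon is robust. This leads to three questions.
\begin{enumerate}
\item[(i)] For which $W$ is there an unbroken phase that survives small
changes of the oscillator, that is, when does $\cU(W)$ have interior
points?
\item[(ii)] If $W$ is a polynomial, can $\cU(W)$ at least have positive
measure?
\item[(iii)] If there is no unbroken phase, how does the energy
\begin{equation}\label{Estar}
E_*(b,g)=\inf\{\Real z\mid z\in\spec L(b,g)\setminus\bbR\}\in(0,\infty]
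\end{equation}
of the first non-real eigenvalue behave as $g\to0$?
\end{enumerate}

Our answer to (i) covers all odd potentials of at most polynomial
growth, bounded ones included. If $W$ is linear, then $\cU(W)=\cM$. In
every other case $\cU(W)$ is meagre (Theorem~\ref{Tall}).

The answer to (ii) is negative for every odd polynomial of degree
$m\ge3$. It follows from our main result (Theorem~\ref{Tpoly}), which
also gives the exact exponent in (iii): for almost every $b\in\cM$,
\begin{equation}\label{intro}
\liminf_{g\downarrow0}\frac{\log E_*(b,g)}{\log(1/g)}=\frac{2}{m+n-2}.
\end{equation}
No genericity or non-degeneracy condition is imposed on $W$. Thus,
within the class \eqref{L}, a robust unbroken phase with a nonlinear
interaction is possible only in one dimension.

The closest earlier negative results are those of Fern\'andez and Garcia
\cite{FG} and of Amore, Fern\'andez and Garcia \cite{AFG}. They found
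symmetric models in which an exactly degenerate level leaves the real
axis for small $g\ne0$. For almost every $b$, however, all levels are
simple, and each of them stays real while $g$ is small enough. The
non-real eigenvalues in \eqref{intro} come from collisions of higher and
higher levels. Sj\"ostrand \cite{SjPT} obtained many non-real
eigenvalues by adding a small random potential, whereas here $W$ is
fixed and only the quadratic form varies. In the opposite direction,
Caliceti and Graffi \cite{CG} proved that Diophantine frequencies do
preserve real spectrum for a class of $\PT$-symmetric perturbations of
the linear flow on a torus. So the answer to (ii) is not dictated by the
answer to (i).

The mechanism behind \eqref{intro} is the collision of eigenvalues of
opposite Krein signature (cf.\ \cite{LT}). Such a collision produces a
non-real pair only if the two levels are coupled. For a polynomial $W$,
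the coupling first appears in an order of perturbation theory that grows
with the levels, as a sum of many terms of both signs, and it does
vanish when the variables separate. The main difficulty is to exclude
cancellation. We identify the leading coupling with an obstruction to
solving a Hamilton--Jacobi equation. If the order of the resonance is a
prime $\ell$, this equation is isotropic modulo $\ell$. That allows us
to pass from one explicitly computable obstruction to a positive
proportion of all the others.

The other tools are classical: the Schrieffer--Wolff transformation
\cite{SW}, the quantum Birkhoff normal form (see, e.g., \cite{Sj92}),
linearization along a straight-line solution as in the
non-integrability theory of homogeneous potentials \cite{Yo}, and the
second moment method of metric number theory \cite{DS,Sp}. Deriving a
negative result from a dense family of non-vanishing resonant
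coefficients is an idea of Poincar\'e.

The paper is organized as follows. Section~\ref{SecBasic} contains
general properties of \eqref{L} and reduces question (i) to polynomials.
Section~\ref{SecHJ} proves the non-vanishing theorem.
Section~\ref{SecNF} constructs two normal forms, which are used in
Section~\ref{SecColl} to produce collisions. The main theorems are
proved in Section~\ref{SecMain} and applied to coupled cubic oscillators
in Section~\ref{SecEx}.

We end with some notation. We write $\bbN=\{0,1,\dots\}$, $\cS$ for the
Schwartz space, and $|k|=\sum|k_j|$ for $k\in\bbZ^n$. The positive and
negative parts of $k$ are $k^\pm\in\bbN^n$, so that $k=k^+-k^-$. A
relation $k\cdot\omega=0$ with $k\ne0$ is a resonance of order $|k|$. If
$b=\diag(\omega_1^2,\dots,\omega_n^2)$ with $\omega_j>0$, we write
$\omega$ in place of $b$. In this case we put
$a_j=(\omega_jx_j+\partial_j)/\sqrt{2\omega_j}$ and denote by
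$\psi_\alpha$, $\alpha\in\bbN^n$, the normalized Hermite functions:
\[
A_\omega\psi_\alpha=\lambda_\alpha\psi_\alpha,\qquad
\lambda_\alpha=\sum_j\omega_j(\alpha_j+\tfrac12),\qquad
J\psi_\alpha=(-1)^{|\alpha|}\psi_\alpha .
\]

\section{The perturbed oscillator}\label{SecBasic}

\begin{hypothesis}\label{HW}
Let $n\ge2$ and let $W:\bbR^n\to\bbR$ be measurable, odd, and bounded in
absolute value by a polynomial.
\end{hypothesis}

We use the following theorem of Kato (\cite{Kato}; see also
\cite[Section VII.2]{EE}): if $V\in L_{2,\rm loc}(\bbR^n)$ and
$\Real V\ge0$, then the closure of $-\Delta+V$ on $C_0^\infty(\bbR^n)$
is maximal accretive. Accordingly, $L(b,g)$ denotes the closure of
\eqref{L} on $\cS$. It is boundedly invertible, because $A_b$ is
uniformly positive.

\begin{lemma}\label{Lres}
Assume Hypothesis \ref{HW}. Then $L(b,g)^*=JL(b,g)J$. The operator
$L(b,g)^{-1}$ is compact, norm continuous in $(b,g)\in\cM\times\bbR$,
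and real-analytic where $g\ne0$.
\end{lemma}

\begin{proof}
Fix one of the operators $A_b$, call it $H$, and define
$Y=H^{-1/2}WH^{-1/2}$ on $\cS$. The operators
$(I\pm\ri Y)H^{1/2}=H^{-1/2}(H\pm\ri W)$ on $\cS$ have dense ranges.
Hence $Y$ is essentially self-adjoint; we keep the letter $Y$ for its
closure. The operator $D_b=H^{-1/2}A_bH^{-1/2}$ is bounded, uniformly
positive and affine in $b$. Testing on $L(b,g)\cS$ gives
\begin{equation}\label{Linv}
L(b,g)^{-1}=H^{-1/2}(D_b+\ri gY)^{-1}H^{-1/2}.
\end{equation}
The middle factor has norm at most $\|D_b^{-1}\|$ and is strongly
continuous. For $g\ne0$ it equals $g^{-1}(g^{-1}D_b+\ri Y)^{-1}$, which
is analytic. The outer factors are compact, so the product is compact
and norm continuous. Finally, \eqref{Linv} yields
$L(b,g)^*=L(b,-g)=JL(b,g)J$.
\end{proof}

In particular, the spectrum is discrete and symmetric about $\bbR$, and
a non-real eigenvalue persists under small changes of $(b,g)$. Hence
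$E_*$ is upper semicontinuous and $\cU(W)$ is a countable union of
closed subsets of $\cM$.

\begin{lemma}\label{Ltest}
Let $\lambda$ be an eigenvalue of $A_b$, with eigenspace $\fL$ and
eigenprojection $P$. Let $L_j=L(b_j,g_j)$, where $(b_j,g_j)\to(b,0)$.
Suppose that
\[
L_jU_j=U_jD_j+(\ri g_j)^rR_j,
\]
where the $D_j$ act on $\fL$, the maps $U_j:\fL\to\cS$ converge in $\fH$
to the inclusion, and the maps $R_j:\fL\to\fH$ converge to $R$. Then the
part of $L_j$ associated with its eigenvalues near $\lambda$ is similar
to $D_j+(\ri g_j)^r\bigl(PR+o(1)\bigr)$.
\end{lemma}

\begin{proof}
The corresponding Riesz projections $\Pi_j$ converge to $P$ in norm. For
large $j$, therefore, $V_j=\Pi_jU_j$ maps $\fL$ bijectively onto
$\Ran\Pi_j$, with inverse $(PV_j)^{-1}P$. It follows that
$V_j^{-1}L_jV_j=D_j+(\ri g_j)^r(PV_j)^{-1}P\Pi_jR_j$.
\end{proof}

First order perturbation theory already excludes all non-polynomial
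potentials.

\begin{proposition}\label{Pfirst}
Assume Hypothesis \ref{HW}. If $\cU(W)$ has an interior point, then $W$
coincides almost everywhere with a polynomial.
\end{proposition}

\begin{proof}
There are non-empty open sets $\Omega\subset(0,\infty)^n$ and
$\mathcal T\subset O(n)$ such that $\omega\in\cU(W_T)$ for
$\omega\in\Omega$ and $T\in\mathcal T$, where $W_T=W\circ T$. Fix $T$.
If $P$ is an eigenprojection of $A_\omega$, $\omega\in\Omega$, then
Lemma~\ref{Ltest} with $r=1$ shows that the self-adjoint operator
$PW_TP$ has purely imaginary spectrum. Hence $PW_TP=0$.

The vectors orthogonal to some point of $\Omega$ contain an open cone.
So every class of $\bbZ^n$ modulo $2\bbZ^n$ contains a vector $k$ with
$k\cdot\omega=0$ for some $\omega\in\Omega$. For this $\omega$,
\[
\int W_T\,\psi_{\alpha+k^+}\psi_{\alpha+k^-}\,dx=0,
\qquad\alpha\in\bbN^n.
\]
Put $\kappa=k^++k^-$ and $G=\exp(-\sum\omega_jx_j^2)$. The product of
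the Hermite polynomials of degrees $a$ and $a+c$ is a combination of
those of degrees $c,c+2,\dots,c+2a$, with non-zero last coefficient.
Thus the products $\psi_{\alpha+k^+}\psi_{\alpha+k^-}$ span the same
space as the functions $\partial^{\kappa+2\alpha}G$.

Let $W_T^\kappa$ be the component of $W_T$ that has the parity of
$\kappa_j$ in each variable $x_j$. The entire function
$(\partial^\kappa W_T^\kappa)*G$ is even in each variable, and we have
shown that its derivatives $\partial^{2\alpha}$ vanish at the origin.
Hence $\partial^\kappa W_T^\kappa=0$. Summing over the parity classes
gives $(\partial_1\cdots\partial_n)^NW_T=0$ for some $N$. So the Fourier
transform of $W$ is supported in the union of the hyperplanes orthogonal
to the columns of $T$. Since $T$ ranges over an open set, the support is
contained in $\{0\}$.
\end{proof}

\section{Hamilton--Jacobi equation modulo primes}\label{SecHJ}

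Throughout this section $w\ne0$ is a real homogeneous polynomial of odd
degree $m\ge3$ in $n\ge2$ variables, and $\mu=m-2$. For $\nu\in\bbC^n$
consider the equation
\begin{equation}\label{HJ}
\sum_j\nu_jy_j\partial_jS=w-\frac12\sum_j(\partial_jS)^2
\end{equation}
for a formal series $S=O(|y|^3)$. It says that
$\Phi=\frac12\sum\nu_jy_j^2+S$ solves the Hamilton--Jacobi equation
$\sum(\partial_j\Phi)^2=\sum\nu_j^2y_j^2+2w$.

Let $\kappa\in\bbN^n$ and $|\kappa|=\ell$. If $\alpha\cdot\nu\ne0$ for
all $\alpha\in\bbN^n$ with $0<|\alpha|<\ell$, then \eqref{HJ} determines
the terms of $S$ of degree less than $\ell$. These determine the
coefficient of $y^\kappa$ on the right-hand side, which we denote by
$Q_\kappa(\nu,w)$. It is a polynomial over $\bbZ[\frac12]$ in the
coefficients of $w$ and the numbers $1/(\alpha\cdot\nu)$. If
$\ell=2+r\mu$, it is homogeneous of degree $r$ in $w$ and of degree
$2-2r$ in $\nu$. When $\kappa\cdot\nu=0$, it is an obstruction to
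solving \eqref{HJ}.

\begin{definition}\label{Dact}
A prime $\ell>m$ is \emph{admissible} if $\ell\equiv2\pmod\mu$. Let
$\kappa$ have positive entries, with $|\kappa|=\ell$ admissible, and put
\[
\nu^\kappa=(1-\ell/\kappa_1,1,\dots,1).
\]
We call $\kappa$ \emph{active} if $Q_\kappa(\nu^\kappa,w\circ T)\ne0$
for some $T\in O(n)$.
\end{definition}

Note that $\kappa\cdot\nu^\kappa=0$, while
$\alpha\cdot\nu^\kappa\equiv|\alpha|\pmod\ell$. So all the denominators
in $Q_\kappa$ are $\ell$-adic units.

\begin{theorem}\label{Tact}
There is a constant $C_0$ with the following property. If $\ell$ is a
sufficiently large admissible prime, $|\kappa'|=\ell$ and
$\min_j\kappa'_j>C_0$, then there is an active $\kappa$ with
$|\kappa|=\ell$ and $\max_j|\kappa_j-\kappa'_j|\le C_0$.
\end{theorem}

We first reduce to algebraic coefficients. Rational matrices are dense
in $O(n)$, so the statement that $\kappa$ is not active is a system of
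polynomial equations over $\bbQ$ for the coefficients of $w$. The ideal
of all relations over $\bbQ$ among these coefficients is finitely
generated. By Tarski's transfer principle \cite[Chapter 5]{BCR}, a
finite system of polynomial equations and inequalities over $\bbQ$ that
has a real solution has a real algebraic one. Hence some form $w'\ne0$
with real algebraic coefficients satisfies all these relations, and
every $\kappa$ that is active for $w'$ is active for $w$. For the rest
of the section we may therefore assume that the coefficients of $w$ are
algebraic.

The maximum of $w$ on the unit sphere is positive and, by the same
principle, is attained at an algebraic point. Rotating and rescaling $w$
does not change the active indices. So we may assume that, with
$y=(u,v)\in\bbR\times\bbR^{n-1}$,
\begin{equation}\label{wmax}
w=\tfrac12u^m+\tfrac12u^\mu\langle Kv,v\rangle+O(|v|^3),\qquad
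K=K^{\rm t}\le\tfrac m2 .
\end{equation}
The inequality is the second order condition for a maximum at $(1,0)$.

Let $\bbK$ be a number field containing $\ri$ and the coefficients of
$w$. For each $\ell$ fix a valuation of $\bbK$ with $\val\ell=1$, and
let $\cO$ be its valuation ring. Any fixed non-zero element of $\bbK$ is
a unit of $\cO$ when $\ell$ is large.

For a unit vector $e$ and a parameter $t$ consider
\begin{equation}\label{HJe}
y\cdot\nabla S+t\,(e\cdot y)(e\cdot\nabla S)
=w-\tfrac12\nabla S\cdot\nabla S .
\end{equation}
In any orthonormal basis beginning with $e$, this is \eqref{HJ} with
$\nu=(1+t,1,\dots,1)$. Let $0<p<\ell$ and $t=-\ell/p$. Evaluate the part
of degree $\ell$ of the right-hand side at $y=ue+v$, $v\perp e$, and
denote the coefficient of $u^p$ by $R_p(e,v)$. Then $R_p(e,\cdot)$ is a
form of degree $\ell-p$ on $e^\perp$. If $T\in O(n)$ has first column
$e$, the coefficients of this form in the basis of the remaining columns
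are the numbers $Q_\kappa(\nu^\kappa,w\circ T)$ with $\kappa_1=p$.

The extreme case $p=\ell-1$ is accessible by computation.

\begin{lemma}\label{Lend}
There is an integer $N_0\ge0$ such that, for every large admissible
$\ell$, some matrix in $O(n)$ with entries in $\bbQ\cap\cO$ has first
two columns $e,e'$ satisfying $\val R_{\ell-1}(e,e')\le N_0$.
\end{lemma}

\begin{proof}
Put $N=\ell-1=1+r\mu$. By homogeneity we may use $\nu=(1,-N,\dots,-N)$
in place of $(1-\ell/N,1,\dots,1)$; this multiplies the obstructions by
a unit. For an arbitrary form $\tilde w$ of degree $m$, let
$\mathbf q(\tilde w)$ be the vector of obstructions at the monomials
$u^Nv_j$, and $\beta(\tilde w)$ the vector of coefficients of
$u^{m-1}v_j$ in $\tilde w$. If $\beta(\tilde w)=0$, the recursion
produces no terms linear in $v$. Hence
\[
\mathbf q(\tilde w)=\mathsf A(\tilde w)\,\beta(\tilde w),
\]
where the entries of the matrix $\mathsf A$ are polynomials over $\cO$
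in the coefficients of $\tilde w$.

We compute $\mathsf A(w)$ by linearizing at \eqref{wmax}. For this $w$,
in degrees less than $\ell$,
\[
\Phi=\int_0^uf(s)\,ds+\tfrac12\langle\sigma(u)v,v\rangle+O(|v|^3),
\qquad f(u)=u\sqrt{1+u^\mu}.
\]
Here $\sigma(0)=-N$ and, with $D=f(u)\,d/du$, the matrix $\sigma$
satisfies the Riccati equation
\begin{equation}\label{Ric}
D\sigma+\sigma^2=N^2+Ku^\mu+O(u^{N-1}).
\end{equation}
Vary $w$ in the direction $u^{m-1}\beta\cdot v$, and let
$\phi(u)\cdot v$ be the part of the variation of $\Phi$ that is linear
in $v$. Then
\begin{equation}\label{lin}
D\phi+\sigma\phi=\beta u^{m-1}-\mathsf A(w)\beta\,u^N+O(u^{N+1}).
\end{equation}
Since $\sigma(0)=-N$, relation \eqref{lin} determines both $\phi$ modulo
$u^N$ and the vector $\mathsf A(w)\beta$. We look for a solution
$\phi=D\eta-\sigma\eta$ with
\[
\eta=\sum_{i=1}^{r-1}\eta_iu^{j_i},\qquad j_i=1+i\mu .
\]
By \eqref{Ric}, the left-hand side of \eqref{lin} becomes
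$(D^2-N^2-Ku^\mu)\eta+O(u^{N+1})$. Since
$D^2u^j=j^2u^j+j(j+\mu/2)u^{j+\mu}$, we obtain
$(j_1^2-N^2)\eta_1=\beta$ and a two-term recursion for the other
$\eta_i$. The term left over at $u^{j_r}=u^N$ gives
\begin{equation}\label{prod}
\mathsf A(w)=\prod_{i=1}^{r-1}\frac{K-j_i(j_i+\mu/2)}{j_i^2-N^2}.
\end{equation}

The denominators in \eqref{prod} are units, because $0<N-j_i<\ell$ and
$\ell<N+j_i<2\ell$. The polynomial $P(j)=\det(K-j(j+\mu/2))$ has degree
$2n-2$ and leading coefficient $\pm1$. The $j_i$ are distinct modulo
$\ell$, so at most $2n-2$ of the numbers $P(j_i)$ are non-units. None of
them is zero, since $j_i(j_i+\mu/2)>m/2\ge K$. A fixed integer multiple
of $P(j_i)$ is an algebraic integer whose conjugates are all
$O(\ell^{2n})$. Its norm is thus bounded by a fixed power of $\ell$, and
its valuation is bounded. Consequently $\val\det\mathsf A(w)\le N_1$
for an integer $N_1$ independent of $\ell$.

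Let $T_\theta$ be the rotation of the $(y_1,y_2)$-plane through the
angle $2\arctan\theta$. The first component of $\beta(w\circ T_\theta)$
is the derivative of $w$ along the unit circle of this plane. It does
not vanish identically, since $w(\pm1,0)=\pm\frac12$. Hence
$\beta(w\circ T_\theta)=\theta^s(\beta_0+O(\theta))$, where $s$ and
$\beta_0\ne0$ do not depend on $\ell$. Therefore
\[
\mathbf q(w\circ T_\theta)
=\theta^s\bigl(\mathsf A(w)\beta_0+\theta\,\mathbf h(\theta)\bigr),
\]
with the entries of $\mathbf h$ in $\cO[\theta,(1+\theta^2)^{-1}]$. For
large $\ell$, Cramer's rule shows that some component of
$\mathsf A(w)\beta_0$ has valuation at most $N_1$. Take
$\theta=\ell^{N_1+1}$. After a permutation of its last $n-1$ columns,
$T_\theta$ is the required matrix, with $N_0=s(N_1+1)+N_1$.
\end{proof}

To pass to other values of $p$ we need an elementary fact.

\begin{lemma}\label{Lgap}
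Let $\Psi(s)=\sum_{q=0}^N\Psi_qs^q\ne0$ be a polynomial over a field
that contains a square root $\ri$ of $-1$ and has characteristic zero or
greater than $N$. Suppose that $\Psi$ is divisible by
$(1+\ri s)^h(1-\ri s)^{h'}$, where $h+h'\ge N-d_0$. Then no $d_0+2$
consecutive members of $\Psi_0,\dots,\Psi_N$ all vanish.
\end{lemma}

\begin{proof}
The quotient $\Theta$ has degree at most $d_0$. So $\Psi$ has order at
most $d_0$ at the origin, and its degree is at least $N-d_0$. A run of
$d_0+2$ zeros would therefore split $\Psi$ into a lower part
$\Psi_-\ne0$ and an upper part $\Psi_+\ne0$. Put $\pi=(1+s^2)\Theta$.
Then $\pi\Psi'=\rho\Psi$ for a polynomial $\rho$ of degree at most
$d_0+1$. The two polynomials $\pi\Psi_\pm'-\rho\Psi_\pm$ have sum zero
and no monomial in common, so both vanish. Hence
$\Psi_-\Psi_+'-\Psi_-'\Psi_+=0$. Comparing leading coefficients, we find
that $\deg\Psi_+-\deg\Psi_-$ is zero in the field, which is impossible.
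\end{proof}

\begin{proof}[Proof of Theorem \ref{Tact}]
Take $e,e'$ from Lemma~\ref{Lend} and rotate them in their plane through
an angle $\varphi$. With $\zeta={\rm e}^{\ri\varphi}$, the rotated
vectors satisfy
\begin{equation}\label{rot}
e_\varphi+se'_\varphi
=\tfrac12\zeta(1+\ri s)(e-\ri e')
+\tfrac12\zeta^{-1}(1-\ri s)(e+\ri e').
\end{equation}
Put $\cR=\cO[\zeta,\zeta^{-1}]$. For small $t$, equation \eqref{HJe} has
a unique formal solution. Expand its part of degree $\ell$ as
$\sum_jt^jS^{(j)}(y,e)$. Each $S^{(j)}$ is a polynomial over $\bbK$,
homogeneous of degree $\ell$ in $y$ and of degree $2j$ in $e$. Fix
$j=N_0$ and define
\[
G(s)=\ell^{j+1}S^{(j)}(e_\varphi+se'_\varphi,e_\varphi)
=\sum_{q=0}^\ell G_qs^q .
\]

Let $0<q<\ell$ and $p=\ell-q$. By \eqref{HJe}, $\ell^{-j-1}G_q$ is the
coefficient of $t^j$ in $Q(t)/(\ell+pt)$, where $Q(t)$ is a polynomial
over $\cR$ in the functions $(|\alpha|+\alpha_1t)^{-1}$,
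$0<|\alpha|<\ell$, and $Q(-\ell/p)=R_p(e_\varphi,e'_\varphi)$. These
denominators are units at $t=0$ and at $t=-\ell/p$, so
\[
\frac{Q(t)-Q(-\ell/p)}{\ell+pt}\in\cR[[t]].
\]
Expanding $1/(\ell+pt)$ in powers of $t$, we arrive at the congruence
\begin{equation}\label{cong}
G_q\equiv(-p)^jR_p(e_\varphi,e'_\varphi)\pmod{\ell^{j+1}\cR}.
\end{equation}

By Lemma~\ref{Lend}, some coefficient of the Laurent polynomial
$R_{\ell-1}(e_\varphi,e'_\varphi)$, say that of $\zeta^a$, has valuation
at most $j$. Let $\Psi(s)$ be the coefficient of $\zeta^a$ in $G'(s)$.
Then $\deg\Psi\le\ell-1$, and \eqref{cong} gives $\val\Psi_0\le j$. It
also gives, for $0<q<\ell$,
\begin{equation}\label{zero}
\val\Psi_{q-1}\ge j+1\quad\text{if $R_{\ell-q}$ vanishes identically.}
\end{equation}
By \eqref{rot}, the coefficient of $\zeta^a$ in $G$ is a linear
combination of the products $(1+\ri s)^h(1-\ri s)^{\ell-h}$ with
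$|2h-\ell-a|\le2j$. Hence $\Psi$ is divisible by
$(1+\ri s)^h(1-\ri s)^{h'}$ for some $h+h'\ge\ell-2j-2$.

Divide $\Psi$ by a coefficient of least valuation and reduce modulo the
maximal ideal of $\cO$. The divisibility is preserved, since the leading
coefficient of the divisor is a unit. The coefficients in \eqref{zero}
become zero. Lemma~\ref{Lgap} with $N=\ell-1$ and $d_0=2j+1$ now shows
that among any $2j+3$ consecutive values of $p\in[1,\ell-1]$ there is
one with $R_p\not\equiv0$. Choose such a value $\kappa_1$ within $2j+2$
of $\kappa'_1$, and a real unit vector $e_1$ with
$R_{\kappa_1}(e_1,\cdot)\ne0$. For $n=2$ this completes the proof.

To choose the other entries, let $R\ne0$ be a form of degree $q$ on a
Euclidean space of dimension at least two. Take an orthonormal pair
spanning a plane on which $R\ne0$ and use \eqref{rot} for this pair.
Some Fourier coefficient of $R(e_\varphi+se'_\varphi)$ is a non-zero
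multiple of $(1+\ri s)^h(1-\ri s)^{q-h}$. Apply Lemma~\ref{Lgap} over
$\bbC$ with $d_0=0$. It shows that one of any two consecutive exponents
$p\in[0,q]$ has the following property: for a suitable unit vector $e$,
the coefficient of $u^p$ in $R(ue+v)$ is a non-zero form in $v\perp e$.
Starting from $R_{\kappa_1}(e_1,\cdot)$ and repeating this step $n-2$
times, we obtain an active $\kappa$ with $|\kappa_i-\kappa'_i|\le1$ for
$1<i<n$. Thus $C_0=2N_0+n+2$ suffices.
\end{proof}

\section{Normal forms}\label{SecNF}

In this section and the next one, $b$ is diagonal and we adopt the
following hypothesis.

\begin{hypothesis}\label{Hgen}
Let $W$ be a real odd polynomial of degree $m\ge3$ in $n\ge2$ variables,
with leading form $w$. Assume that
\begin{enumerate}
\item[(a)] the coefficient of $x_1^{m-1}x_n$ in $w$ is not zero;
\item[(b)] $Q_\kappa(\nu^\kappa,w)\ne0$ for every active $\kappa$.
\end{enumerate}
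\end{hypothesis}

\begin{remark}\label{Rgen}
For every real odd polynomial $W$ of degree $m\ge3$, the polynomial
$W\circ T$ satisfies Hypothesis~\ref{Hgen} for almost all $T\in O(n)$.
Indeed, the countably many quantities involved are analytic in $T$. They
change at most their sign when a column of $T$ is reversed, so both
components of $O(n)$ behave alike. Those in (b) are not identically zero
by definition. The one in (a) is a tangential derivative of $w$ on the
unit sphere, where $w$ is not constant.
\end{remark}

Write $W=\sum W_{\alpha\beta}(a^*)^\alpha a^\beta$. Here
$|\alpha|+|\beta|$ is odd, so $\alpha\ne\beta$. If $\omega$ has no
resonance of order at most $m$, put
\[
X=\sum\frac{W_{\alpha\beta}}{(\alpha-\beta)\cdot\omega}\,
(a^*)^\alpha a^\beta .
\]
This operator is skew-symmetric, anticommutes with $J$, and satisfies
$[A_\omega,X]=W$. The second order shift of the level $\lambda_\alpha$
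is $-g^2E_2(\alpha)$, where
\begin{equation}\label{E2}
E_2(\alpha)=\tfrac12\bigl([X,W]\psi_\alpha,\psi_\alpha\bigr)
=\sum_{\beta\ne\alpha}
\frac{|(W\psi_\alpha,\psi_\beta)|^2}{(\alpha-\beta)\cdot\omega}.
\end{equation}
Only terms with $|\beta-\alpha|\le m$ occur in the sum. Since $[X,W]$
has degree at most $2m-2$ in $a$ and $a^*$, the function $E_2$ is a
polynomial in $\alpha$ of degree at most $m-1$. Let $h$ be its
homogeneous part of degree $m-1$. The coefficients of $h$ are determined
by $w$ and are homogeneous rational functions of $\omega$. Set
\[
\Gamma(\omega)=h(\omega_n,0,\dots,0)-h(0,\dots,0,\omega_1).
\]

\begin{lemma}\label{Ltwist}
The homogeneous rational function $\Gamma$ is not identically zero.
\end{lemma}

\begin{proof}
Only the two terms of \eqref{E2} with
$\beta-\alpha=\pm(1-m,0,\dots,0,1)$ are singular along the hyperplane
$\omega_n=(m-1)\omega_1$. Up to a common factor, which is non-zero by
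Hypothesis~\ref{Hgen}\,(a), their numerators are
\[
\alpha_1(\alpha_1-1)\cdots(\alpha_1-m+2)(\alpha_n+1)
\quad\text{and}\quad
(\alpha_1+1)\cdots(\alpha_1+m-1)\alpha_n .
\]
The monomial $\alpha_1^{m-1}$ occurs only in the first, and
$\alpha_n^{m-1}$ occurs in neither. So $\Gamma$ has a pole along this
hyperplane.
\end{proof}

The first normal form replaces $\ri gW$, below a given energy, by a
small bounded $J$-self-adjoint perturbation. For an integer $M\ge2m$,
let $\fH_\le$ be the span of the $\psi_\alpha$ with $|\alpha|\le M$, and
let $\fH_>$ be its orthogonal complement.

\begin{lemma}\label{LSW}
Let $\cK\subset(0,\infty)^n$ be compact and free of resonances of order
at most $m$, and let $\omega_0$ be the least value of $\min_j\omega_j$
on $\cK$. For $\omega\in\cK$ and real $g$, the operator $L(\omega,g)$ is
similar to a sum $L_0+B$ of $J$-self-adjoint operators with the
following properties. The constant $C$ depends only on $W$ and $\cK$.
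\begin{enumerate}
\item[(i)] $L_0=A_\omega|_{\fH_\le}\oplus L_>$, where $L_>-\omega_0M$ is
maximal accretive on $\fH_>$.
\item[(ii)] $B$ has finite rank and is entire in $g$. For complex $g$
with $|g|M^{m/2}\le1$ and for $|\alpha|\le M$,
\[
\|B\|\le C|g|^2M^{m-1},\qquad
\bigl|(B\psi_\alpha,\psi_\alpha)+g^2E_2(\alpha)\bigr|
\le C|g|^3M^{3m/2-1}.
\]
\item[(iii)] The resolvent $(L_>-z)^{-1}$ continues holomorphically from
$g>0$ to the domain $|\arg g|<\pi/4$, $|z|<\omega_0M/2$, and its norm
there is at most $C/M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a real Lipschitz function $\chi_0$ equal to $1$ on $[0,2]$ and to
$0$ on $[3,\infty)$. Define
$\chi\psi_\alpha=\chi_0(|\alpha|/M)\psi_\alpha$, and put
$X_\chi=\chi X\chi$ and $W_\chi=\chi W\chi$. These operators have finite
rank, and $[X_\chi,A_\omega]=-W_\chi$. Taylor's formula gives
\begin{equation}\label{conj}
{\rm e}^{\ri gX_\chi}L\,{\rm e}^{-\ri gX_\chi}=L_0+B,\qquad
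L_0=L-\ri gW_\chi,
\end{equation}
\[
B=-g^2\int_0^1{\rm e}^{\ri sgX_\chi}
\bigl[X_\chi,\,W-(1-s)W_\chi\bigr]{\rm e}^{-\ri sgX_\chi}\,ds .
\]
For real $g$ the operator ${\rm e}^{\ri gX_\chi}$ is self-adjoint, and
conjugation by $J$ inverts it. Hence $L_0+B$ is $J$-self-adjoint, as is
$L_0$. The symmetric operator $W-W_\chi$ annihilates $\fH_\le$. This
yields (i).

A monomial of degree $j$ in $a,a^*$ changes $|\alpha|$ by at most $j$.
On the span of the $\psi_\alpha$ with $|\alpha|\le4M$, its norm is
$O(M^{j/2})$ and its commutator with $\chi$ has norm $O(M^{j/2-1})$.
Since $[X,W]$ has degree at most $2m-2$, the Leibniz rule gives
\[
\|X_\chi\|\le CM^{m/2},\qquad
\|[X_\chi,W]\|+\|[X_\chi,W_\chi]\|\le CM^{m-1}.
\]
Both commutators agree with $[X,W]$ on $\fH_\le$. This proves (ii).

As in the proof of Lemma~\ref{Lres}, the closure $Y$ of
$A_\omega^{-1/2}(W-W_\chi)A_\omega^{-1/2}$ on $\fH_>$ is self-adjoint,
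and
\[
(L_>-z)^{-1}
=A_\omega^{-1/2}(I-zA_\omega^{-1}+\ri gY)^{-1}A_\omega^{-1/2}.
\]
In the domain described in (iii), the bounded operator
${\rm e}^{-\ri\arg g}(I-zA_\omega^{-1})$ on $\fH_>$ has real part at
least $2^{-1/2}-\frac12$. So the middle inverse exists, is holomorphic
and is uniformly bounded. This proves (iii).
\end{proof}

The second normal form detects the coupling between two resonant levels.
From now on we associate with an index $\kappa$ the vector
\[
k=(\kappa_1,-\kappa_2,\dots,-\kappa_n).
\]
If $\kappa$ is active, then $|k|$ is an odd prime. So $k$ is primitive,
and $\psi_{k^+}$ and $\psi_{k^-}$ have opposite parities.

\begin{lemma}\label{LBNF}
Let $\kappa$ be active. The set
$\{\omega\in(0,\infty)^n\mid k\cdot\omega=0\}$ contains a dense cone of
points $\omega^0$ with the following property. If the eigenvalue
$\lambda=\lambda_{k^+}=\lambda_{k^-}$ of $A_{\omega^0}$ has multiplicity
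two, then for $(\omega,g)$ sufficiently close to $(\omega^0,0)$ with
$g\ne0$, the part of $L(\omega,g)$ associated with its two eigenvalues
near $\lambda$ is not a scalar operator.
\end{lemma}

\begin{proof}
Let $|\kappa|=\ell=2+r\mu$. Choose $\omega^0$ without resonances of
order less than $\ell$ and such that $Q_\kappa(\nu,w)\ne0$ for
$\nu=(\omega^0_1,-\omega^0_2,\dots,-\omega^0_n)$. Such points form a
dense cone, because $k$ is primitive and because, by
Hypothesis~\ref{Hgen}\,(b), the rational function $Q_\kappa(\cdot,w)$
does not vanish identically on $\kappa\cdot\nu=0$.

Put $d_j=2+j\mu$. The commutator of polynomials in $a,a^*$ of degrees at
most $d_i$ and $d_j$ has degree at most $d_{i+j}$. For $\omega$ near
$\omega^0$ we can remove, order by order, all monomials
$(a^*)^\alpha a^\beta$ with $\alpha\ne\beta$ from the first $r-1$
orders. This gives $\mathsf X(\epsilon)=\sum_{0<j<r}\epsilon^jX_j$ such
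that, as formal series,
\begin{equation}\label{BNF}
{\rm e}^{\mathsf X(\epsilon)}(A_\omega+\epsilon W)
{\rm e}^{-\mathsf X(\epsilon)}
=A_\omega+\sum_{0<j<r}\epsilon^jZ_j+\epsilon^rR+O(\epsilon^{r+1}).
\end{equation}
Here $X_j$ and $Z_j$ have degree at most $d_j$, each $Z_j$ is a
polynomial in the operators $a_i^*a_i$, and $R$ has degree at most
$\ell$. All coefficients are continuous in $\omega$.

Apply Lemma~\ref{Ltest} along any sequence $(\omega,g)\to(\omega^0,0)$,
using the images of $\psi_{k^\pm}$ under the Taylor polynomial of order
$r$ of ${\rm e}^{-\mathsf X(\ri g)}$. The part of $L$ in question is
then similar to a diagonal matrix plus $(\ri g)^r(PR+o(1))$. The only
monomial of degree at most $\ell$ that connects $\psi_{k^-}$ to
$\psi_{k^+}$ is $(a^*)^{k^+}a^{k^-}$. It therefore suffices to show that
its coefficient $\rho$ in $R$ is non-zero at $\omega^0$.

Retain in the order $\epsilon^j$ of \eqref{BNF} only the part of degree
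$d_j$ of the symbol, and put $\epsilon=1$. Commutators turn into Poisson
brackets, up to a constant factor. We obtain a formal complex symplectic
map $\Xi$, tangent to the identity, such that the function
$H(x,\xi)=\frac12\sum(\xi_j^2+\nu_j^2x_j^2)+w(x)$ satisfies
\[
H\circ\Xi=Z+R^{(\ell)}+\text{terms of degree greater than }\ell .
\]
Here $Z$ is a polynomial without constant term in the symbols
$a_j^*a_j$, and $R^{(\ell)}$ is the part of degree $\ell$ of the symbol
of $R$.

On the Lagrangian plane $\xi_j=\ri\nu_jx_j$ the symbols
$a_1,a_2^*,\dots,a_n^*$ vanish, and the remaining ones equal
$(2\omega^0_j)^{1/2}x_j$. So $Z=0$ there, and the coefficient of
$x^\kappa$ in $R^{(\ell)}$ is $\rho\prod_j(2\omega^0_j)^{\kappa_j/2}$.
The image of the plane under $\Xi$ is a formal Lagrangian graph
$\xi=\ri\nabla\Phi(x)$, with $\Phi=\frac12\sum\nu_jx_j^2+S$ and
$S=O(|x|^3)$. Now $H(x,\ri\nabla\Phi)$ is the right-hand side of
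\eqref{HJ} minus its left-hand side. It follows that $S$ solves
\eqref{HJ} in degrees less than $\ell$. Since $\kappa\cdot\nu=0$, it
also follows that
\[
\rho\prod_j(2\omega^0_j)^{\kappa_j/2}=Q_\kappa(\nu,w)\ne0 .\qedhere
\]
\end{proof}

\section{Collisions of eigenvalues}\label{SecColl}

We work on the slice
$\Sigma=\{\omega\in(0,\infty)^n\mid\omega_1+\omega_n=1\}$, with the
coordinates
\[
\xi=(\omega_1,\ \omega_1+\omega_2,\ \dots,\ \omega_1+\omega_{n-1})
\in\bbR^{n-1}
\]
and the corresponding Lebesgue measure $|\cdot|$. For $|\kappa|=\ell$,
\begin{equation}\label{kq}
k\cdot\omega=q\cdot\xi-\kappa_n,\qquad
q=(\ell,-\kappa_2,\dots,-\kappa_{n-1}).
\end{equation}

Let $\omega^*\in\Sigma$ have no resonance of order at most $m$ and
satisfy $\Gamma(\omega^*)\ne0$. By Lemma~\ref{Ltwist}, almost every
point of $\Sigma$ is of this kind. Let $\varsigma$ be the sign of
$\Gamma(\omega^*)$. By continuity there are a compact neighborhood
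$\cK\subset\Sigma$ of $\omega^*$, free of such resonances, a
neighborhood $\cI$ of $(\omega^*_n,0,\dots,0,\omega^*_1)$ in $\bbR^n$,
and $c_1>0$ such that
\begin{equation}\label{twist}
\varsigma\bigl(E_2(k^+)-E_2(k^-)\bigr)\ge c_1\ell^{m-1}
\quad\text{if $\omega\in\cK$, $\kappa/\ell\in\cI$ and $\ell$ is large.}
\end{equation}
We take $\cI$ so small that the first and last coordinates are bounded
away from zero on it. By \eqref{kq} we can then choose $\delta>0$ and a
closed cube $\cK'$, centered at $\omega^*$ and interior to $\cK$, with
the following property. If $\ell$ is large,
\begin{equation}\label{range}
\delta\ell\le\kappa_j\le2\delta\ell\qquad(1<j<n),
\end{equation}
and $|k\cdot\omega|<1$ for some $\omega\in\cK'$, then
$\kappa/\ell\in\cI$.

For $\eps,\gamma\in(0,1)$ put $\Delta=\ell^{1-n}$ and
\begin{align*}
\cE_k&=\{\omega\in\cK'\mid0<\varsigma\,k\cdot\omega<\eps\Delta\},\\
\cG_k&=\{\omega\in\cE_k\mid
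|\lambda_\alpha-\lambda_{k^+}|>2\gamma\Delta
\text{ for all }\alpha\ne k^\pm\}.
\end{align*}
On $\cG_k$ the two levels $\lambda_{k^\pm}$ are close, are isolated from
the rest, and are pushed towards each other by the second order shift.
In this section the constants $c$ and $C$ do not depend on $\kappa$,
$\eps$ or $\gamma$.

\begin{proposition}\label{Pcoll}
There is a constant $C_1$ such that the following holds for every
$\gamma$ and all sufficiently small $\eps$, depending on $\gamma$. Let
$\kappa$ be active, $\kappa/\ell\in\cI$, and $\ell$ large. Then for
almost every $\omega\in\cG_k$ there is $g>0$ with
\[
g^2\le C_1\eps\,\ell^{2-m-n}\qquad\text{and}\qquad
E_*(\omega,g)\le C_1\ell .
\]
\end{proposition}

\begin{proof}
Use Lemma~\ref{LSW} with $M$ a fixed multiple of $\ell$, so large that
$\lambda_{k^+}+1<\omega_0M/2$ on $\cK$. Let $\cB\subset\cK$ be an open
ball of radius $\eps\Delta/\ell$ centered at a point of $\cG_k$. By
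\eqref{kq} it meets the hyperplane $k\cdot\omega=0$. If $\eps/\gamma$ is
small, then throughout $\cB$
\begin{equation}\label{isol}
|k\cdot\omega|\le C_2\eps\Delta,\qquad
|\lambda_\alpha-\lambda_{k^+}|>\gamma\Delta\quad(\alpha\ne k^\pm).
\end{equation}
It suffices to prove the assertion for almost all $\omega$ in the convex
set $\cB^+=\{\omega\in\cB\mid\varsigma\,k\cdot\omega>0\}$.

\smallskip
\emph{Step 1. Reduction to a $2\times2$ matrix.}
Put $t=g^2$ and $t_1=4C_2c_1^{-1}\eps\Delta\ell^{1-m}$, and consider the
domain
\[
\Real t>0,\qquad|t|<2t_1,\qquad|z-\lambda_{k^+}|<\gamma\Delta/2 .
\]
Since $n\ge2$, we have there $|g|M^{m/2}\le C\sqrt\eps$ and
$\|B\|\le C|t|\ell^{m-1}\le C\eps\Delta$. Let $P$ be the orthogonal
projection onto the span of $\psi_{k^\pm}$, and $P'=I-P$. By
\eqref{isol} and Lemma~\ref{LSW}\,(iii), the resolvent $R'$ of $L_0$ on
$\Ran P'$ is holomorphic in this domain, with norm at most
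$C/(\gamma\Delta)$. Hence the Schur complement
\[
F=P(A_\omega-z+B)P-PBR'(I+P'BR')^{-1}P'BP
\]
is holomorphic as well. For real $g$, the kernels of $L-z$ and $F$ have
the same dimension. If $z$ is also real, then $JF$ is self-adjoint.
Because $\psi_{k^+}$ and $\psi_{k^-}$ have opposite parities, the
entries $F_{++}$ and $F_{--}$ are then real,
$F_{-+}=-\overline{F_{+-}}$, and
\begin{equation}\label{det}
\det F=F_{++}F_{--}+|F_{+-}|^2 .
\end{equation}

For real $g$ and $0\le s\le1$, the circle
$|z-\lambda_{k^+}|=\gamma\Delta/4$ lies in the resolvent set of
$L_0+sB$. So $L$ has exactly two eigenvalues inside it, counted with
algebraic multiplicity. On this circle $F^{-1}=P(L_0+B-z)^{-1}P$. By
\eqref{conj}, the entries of this matrix are matrix elements of
$(L-z)^{-1}$ between finite combinations of Hermite functions that
depend analytically on $(\omega,g)$. Lemma~\ref{Lres} and Cauchy's
formula now show that, inside the circle, $F$ is jointly real-analytic
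in $z$, $t>0$ and $\omega$.

\smallskip
\emph{Step 2. The diagonal entries have a common zero.}
Write
\[
F_{\pm\pm}=\lambda_{k^\pm}-z-tE_2(k^\pm)+\rho_\pm .
\]
By Lemma~\ref{LSW}\,(ii),
$|\rho_\pm|\le C(\sqrt\eps+\eps/\gamma)|t|\ell^{m-1}$. Cauchy's
estimates give, for $0<t\le t_1$ and
$|z-\lambda_{k^+}|\le\gamma\Delta/4$,
\[
|\partial_t\rho_\pm|\le\vartheta\ell^{m-1},\qquad
|\partial_z\rho_\pm|\le\vartheta,
\]
where $\vartheta\to0$ as $\eps\to0$, uniformly in $\kappa$. Also
$|E_2(k^\pm)|\le C\ell^{m-1}$. For small $\eps$, therefore, each
$F_{\pm\pm}$ is strictly decreasing on the real interval
$|z-\lambda_{k^+}|\le\gamma\Delta/4$ and has exactly one zero $z_\pm(t)$
in it. Moreover,
\[
z_\pm(+0)=\lambda_{k^\pm},\qquad
z_\pm'(t)=-E_2(k^\pm)+O(\vartheta\ell^{m-1}).
\]
For $\omega\in\cB^+$ the function $\varsigma(z_+-z_-)$ starts at
$|k\cdot\omega|>0$. By \eqref{twist} its derivative is at most
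$-\frac12c_1\ell^{m-1}$. So it has a unique, simple zero
\begin{equation}\label{tstar}
0<t_*(\omega)\le2c_1^{-1}\ell^{1-m}|k\cdot\omega|\le t_1/2 .
\end{equation}
Let $z_*(\omega)$ be the common value of $z_\pm$ at $t_*(\omega)$. By
the implicit function theorem,
\[
f(\omega)=F_{+-}\bigl(z_*(\omega),t_*(\omega),\omega\bigr)
\]
is real-analytic on $\cB^+$.

\smallskip
\emph{Step 3. The coupling does not vanish identically.}
Suppose that $f\equiv0$. Then for every $\omega\in\cB^+$ the whole
matrix $F$ vanishes at $(z_*,t_*)$. Thus $z_*$ is an eigenvalue of
$L(\omega,\sqrt{t_*})$ of geometric multiplicity two. Choose
$\omega^0\in\cB$ as in Lemma~\ref{LBNF}; the multiplicity assumption
there holds by \eqref{isol}. Let $\omega\to\omega^0$ within $\cB^+$. By
\eqref{tstar}, $t_*\to0$ and $z_*\to\lambda_{k^+}(\omega^0)$. This
contradicts Lemma~\ref{LBNF}.

Hence $f(\omega)\ne0$ for almost every $\omega\in\cB^+$. Fix such an
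$\omega$ and put $g=\sqrt{t_*(\omega)}$. For real $z\ne z_*$ in the disc
$|z-\lambda_{k^+}|\le\gamma\Delta/4$, the entries $F_{++}$ and $F_{--}$
are non-zero and have the same sign. At $z=z_*$ we have $F_{+-}\ne0$. By
\eqref{det}, $\det F>0$ on the whole real diameter. So both eigenvalues
of $L$ in the disc are non-real. Their real parts are $O(\ell)$, and
$g^2\le t_1$.
\end{proof}

It remains to show that the sets $\cG_k$ are met often enough.

\begin{proposition}\label{Pmetric}
Let $\cF\subset\cK'$ have positive measure. There is $\gamma>0$ such
that, for every sufficiently small $\eps$, we have $|\cF\cap\cG_k|>0$
for infinitely many active $\kappa$ with $\kappa/\ell\in\cI$.
\end{proposition}

\begin{proof}
All sums below run over large admissible primes $\ell\le N$ and over
active $\kappa$ satisfying \eqref{range}. If $\cE_k$ is non-empty, then
$\kappa/\ell\in\cI$. Put
\[
\Lambda_N=\eps\sum_\ell\frac1\ell,\qquad
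f_N=\frac1{\Lambda_N}\sum_\kappa\mathbf 1_{\cE_k}.
\]
Since $\mu$ is odd, $\Lambda_N\to\infty$ by Dirichlet's theorem on
primes in progressions. Let $\cE(q)$ be the union of the disjoint sets
$\cE_k$ that have a given vector $q$ in \eqref{kq}. For each $\ell$
there are $O(\ell^{n-2})$ such vectors, and
$|\cE(q)|\le C\eps\ell^{1-n}$.

\smallskip
\emph{Step 1. The functions $f_N$ are bounded in $L_2$.}
If $q,q'\in\bbZ^{n-1}$ are linearly independent, the map
$\xi\mapsto(q\cdot\xi,q'\cdot\xi)$ carries the Haar measure of the
$(n-1)$-torus to that of the $2$-torus. For intervals $I,I'$ this gives
\begin{equation}\label{indep}
\bigl|\{\xi\in\cK'\mid q\cdot\xi\in I+\bbZ,\
q'\cdot\xi\in I'+\bbZ\}\bigr|\le C|I|\,|I'| .
\end{equation}
For $n\ge3$ our vectors $q$ are primitive and have a positive first
entry, so distinct ones are independent. Therefore
\begin{equation}\label{pair}
|\cE(q)\cap\cE(q')|\le C\eps^2(\ell\ell')^{1-n},\qquad q\ne q'.
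\end{equation}
For $n=2$ we have $q=\ell$, $q'=\ell'$, say with $\ell<\ell'$. The
intervals $\cE_k$ and $\cE_{k'}$ can meet only if
$0<|\kappa_2\ell'-\kappa'_2\ell|<\eps\ell'/\ell$. Each value of
$\kappa_2\ell'-\kappa'_2\ell$ comes from at most one pair, and each
intersection has length at most $\eps/\ell'^2$. So \eqref{pair} holds in
this case too. Summation gives $\|f_N\|_{L_2}^2\le C+C/\Lambda_N$.

\smallskip
\emph{Step 2. A lower bound.}
Let $\mathcal Q\subset\cK'$ be a cube of side $a$. For fixed
$\xi_2,\dots,\xi_{n-1}$, the inequalities defining $\cE_k$ describe an
interval of values of $\xi_1$. It has length $\eps\ell^{-n}$ and the
endpoint $(\kappa_n+\sum_{1<j<n}\kappa_j\xi_j)/\ell$. The points
$(\kappa_2,\dots,\kappa_n)$ that satisfy \eqref{range}, and for which
this endpoint lies in $\mathcal Q$, are the integer points of the
$\ell$-fold dilate of a parallelepiped of volume $\delta^{n-2}a$. By
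Theorem~\ref{Tact}, a fixed proportion of them are active when $\ell$ is
large. Hence
$\sum_{|\kappa|=\ell}|\cE_k\cap\mathcal Q|\ge c\,\eps|\mathcal Q|/\ell$
for large $\ell$, with $c$ independent of $\mathcal Q$. Approximating
$\cF$ in measure by finite unions of cubes and using Step~1, we obtain
\begin{equation}\label{low}
\liminf_{N\to\infty}\int_\cF f_N\ge c|\cF| .
\end{equation}

\smallskip
\emph{Step 3. Isolation.}
Let $\omega\in\cE_k\setminus\cG_k$. Then
$|k'\cdot\omega|\le2\gamma\Delta$ for some $k'=\alpha-k^+$ with
$\alpha\in\bbN^n\setminus\{k^\pm\}$, and necessarily $|k'|\le C\ell$.
The vector $k'$ is not parallel to $k$, because $k$ is primitive and
$k^++jk\in\bbN^n$ only for $j=0,-1$. As in \eqref{kq}, write
$k'\cdot\omega=q'\cdot\xi-\kappa'_n$ with integer $q'$ and $\kappa'_n$.

If $q'$ were a multiple of $q$, say $q'=(j/\ell)q$ with $j=q'_1$, then
\[
k'\cdot\omega-\frac j\ell\,k\cdot\omega
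=\frac{j\kappa_n-\ell\kappa'_n}{\ell}\ne0 .
\]
This would give $1/\ell\le(2\gamma+C\eps)\Delta$, which is false for
small $\gamma$ and $\eps$. So $q$ and $q'$ are independent. Summing
\eqref{indep} over the $O(\ell^{n-1})$ possible $q'$, and then over $q$,
we find
\[
\sum_\kappa|\cE_k\setminus\cG_k|\le C\gamma\Lambda_N .
\]
Choose $\gamma$ so small that $C\gamma<c|\cF|$. Then \eqref{low} shows
that $\sum_\kappa|\cF\cap\cG_k|\to\infty$ as $N\to\infty$.
\end{proof}

\section{Absence of an unbroken phase}\label{SecMain}

We can now answer the questions of the Introduction.

\begin{theorem}\label{Tpoly}
Let $W$ be a real odd polynomial of degree $m\ge3$ in $n\ge2$ variables,
and put $\tau=2/(m+n-2)$. Then for Lebesgue almost every $b\in\cM$
\begin{align}
\liminf_{g\downarrow0}\,g^{\tau}E_*(b,g)&=0,\label{upper}\\
\lim_{g\downarrow0}\,g^{\tau'}E_*(b,g)&=\infty
\qquad\text{for every }\tau'<\tau.\label{lower}
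\end{align}
In particular, for almost every $b$ the operator $A_b+\ri gW$ has
non-real eigenvalues for arbitrarily small $g>0$, and $\cU(W)$ has
measure zero.
\end{theorem}

\begin{proof}
The set on which \eqref{upper} fails is the union, over rational
$\theta>0$, of the closed sets
\[
\cF_\theta=\{b\in\cM\mid E_*(b,g)\ge\theta g^{-\tau}
\text{ for }0<g\le\theta\}.
\]
The map $(\omega,T)\mapsto T\diag(\omega_j^2)T^{-1}$ from
$(0,\infty)^n\times O(n)$ onto $\cM$ is a smooth map between manifolds
of equal dimension, so it takes null sets to null sets. By Fubini's
theorem and Remark~\ref{Rgen}, it suffices to treat diagonal $b$ under
Hypothesis~\ref{Hgen}. A dilation turns $A_{s\omega}+\ri gW(x)$ into
$s\bigl(A_\omega+\ri gs^{-1}W(x/\sqrt s)\bigr)$ and preserves this
hypothesis. So it suffices to treat $\omega\in\Sigma$. Almost all of
$\Sigma$ is covered by countably many cubes $\cK'$ as in
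Section~\ref{SecColl}.

Suppose that $\cF=\cF_\theta\cap\cK'$ has positive measure. Take
$\gamma$ from Proposition~\ref{Pmetric} and let $\eps$ be small.
Propositions \ref{Pcoll} and \ref{Pmetric} provide, for arbitrarily
large $\ell$, a point $\omega\in\cF$ and a number $g>0$ with
$g^2\le C_1\eps\ell^{-2/\tau}$ and $E_*(\omega,g)\le C_1\ell$. For large
$\ell$ we have $g\le\theta$, and then
\[
\theta\le g^\tau E_*(\omega,g)\le C_1(C_1\eps)^{\tau/2}.
\]
This is false for small $\eps$, which proves \eqref{upper}.

By the Borel--Cantelli lemma, almost every $\omega$ has the following
property: for each $\eta>0$ there is $c>0$ such that
$|k\cdot\omega|\ge c|k|^{1-n-\eta}$ for all non-zero $k\in\bbZ^n$. Let
$0<\tau''<\tau$, choose $\eta$ with $\tau''(m+n-2+\eta)<2$, and apply
Lemma~\ref{LSW} with $M=\lfloor g^{-\tau''}\rfloor$. As $g\to0$ we have
$gM^{m/2}\to0$ and $\|B\|=o(M^{1-n-\eta})$. On the other hand, the
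eigenvalues $\lambda_\alpha$ with $|\alpha|\le M$ are simple and at
least $c'M^{1-n-\eta}$ apart.

By Lemma~\ref{LSW}\,(i), every eigenvalue $z$ of $L$ with
$\Real z\le\omega_0M/2$ lies within $\|B\|$ of one of these
$\lambda_\alpha$. For small $g$, the disc of radius
$\frac12c'M^{1-n-\eta}$ about that point contains exactly one eigenvalue
of $L_0+sB$ for every $s\in[0,1]$. Since the spectrum is symmetric about
$\bbR$, the eigenvalue $z$ is real. Thus $E_*\ge\omega_0M/2$ for small
$g$. Taking $\tau''>\tau'$ gives \eqref{lower}.
\end{proof}

\begin{theorem}\label{Tall}
Assume Hypothesis \ref{HW}. If $W$ coincides almost everywhere with a
linear function, then $\spec L(b,g)\subset\bbR$ for all $b\in\cM$ and
$g\in\bbR$. Otherwise $\cU(W)$ is a meagre subset of $\cM$.
\end{theorem}

\begin{proof}
Let $W(x)=c\cdot x$, and let $\psi$ run over the Hermite eigenfunctions
of $A_b$, with eigenvalues $\lambda$. The functions
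$\psi(x+\ri gb^{-1}c)$ are eigenfunctions of $L(b,g)$ with the real
eigenvalues $\lambda+\frac12g^2\langle b^{-1}c,c\rangle$. Their span is
dense, since it consists of all polynomials multiplied by a fixed
modulated Gaussian. Hence $L(b,g)^*$ has no non-real eigenvalue, and the
spectrum is real.

Suppose now that $\cU(W)$ is not meagre. Being a countable union of
closed sets, it has an interior point. By Proposition~\ref{Pfirst}, $W$
is a polynomial. By Theorem~\ref{Tpoly}, its degree is less than three.
Since $W$ is odd, it is linear.
\end{proof}

\begin{remark}\label{Rdense}
In Theorem~\ref{Tall}, ``meagre'' cannot be improved to ``nowhere
dense''. If $W$ is bounded and the frequencies are proportional to odd
integers, then $d>0$, and $b\in\cU(W)$ by \cite{CGS} or by
\cite[Theorem 5.8]{AMS}. Such matrices are dense in $\cM$. Both theorems
fail for $n=1$, as the results recalled in the Introduction show.
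\end{remark}

\begin{remark}
The theorems concern every $W$ but only typical $b$. They do not decide
whether a prescribed matrix belongs to $\cU(W)$, and in particular they
do not settle the four individual models of \cite{BW}. Nor do they cover
perturbations that have an even real part.
\end{remark}

\section{Coupled cubic oscillators}\label{SecEx}

Take $W=x_1^3+\dots+x_n^3$, so that
\begin{equation}\label{phi3}
L(b,g)=\sum_{j=1}^n\Bigl(-\frac12\frac{\partial^2}{\partial x_j^2}
+\frac12b_{jj}x_j^2+\ri gx_j^3\Bigr)+\sum_{i<j}b_{ij}x_ix_j .
\end{equation}
This is the $\ri\varphi^3$ model on $n$ sites with a general coupling
matrix. If $b$ is diagonal, the variables separate. Each one-dimensional
summand has real spectrum for all real $g$ \cite{Shin}, and hence so
does \eqref{phi3}. Thus the exceptional set in Theorem~\ref{Tpoly} can
contain all diagonal matrices. In general it is necessary to vary the
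principal axes of the oscillator as well as its frequencies.

For $n\ge2$, almost every choice of $b$ destroys this property, however
weak the couplings $b_{ij}$, $i\ne j$, may be. Here $\tau=2/(n+1)$. For
each $\tau'<\tau$ and all small $g$, the eigenvalues with real part
below $g^{-\tau'}$ are real. Along a sequence $g\to0$, there are
non-real eigenvalues with real part $o(g^{-2/(n+1)})$. In particular, a
computation confined to a bounded energy window finds a positive
critical coupling, although the operator has no unbroken phase.

Finally, the substitution $x\mapsto\sqrt\hbar\,x$ shows that
\[
-\frac{\hbar^2}2\Delta+\frac12\langle bx,x\rangle+\ri\sum_jx_j^3
\]
is unitarily equivalent to $\hbar L(b,\sqrt\hbar)$. For almost every
$b$, and along a sequence $\hbar\to0$, this operator therefore has
non-real eigenvalues with real part $o(\hbar^{n/(n+1)})$. In the
semiclassical limit, the spectrum fails to be real below any fixed
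positive energy.

\begin{thebibliography}{99}

\bibitem{AMS} S. Albeverio, A. K. Motovilov, and A. A. Shkalikov,
\textit{Bounds on variation of spectral subspaces under $J$-self-adjoint
perturbations}, Integral Equations Operator Theory \textbf{64} (2009),
455--486; arXiv:0808.2783.

\bibitem{AFG} P. Amore, F. M. Fern\'andez, and J. Garcia,
\textit{Non-Hermitian oscillators with $T_d$ symmetry}, arXiv:1409.2672.

\bibitem{BB} C. M. Bender and S. Boettcher, \textit{Real spectra in
non-Hermitian Hamiltonians having $\PT$ symmetry}, Phys. Rev. Lett.
\textbf{80} (1998), 5243--5246.

\bibitem{BDMS} C. M. Bender, G. V. Dunne, P. N. Meisinger, and
M. \c{S}im\c{s}ek, \textit{Quantum complex H\'enon--Heiles potentials},
Phys. Lett. A \textbf{281} (2001), 311--316.

\bibitem{BW} C. M. Bender and D. J. Weir, \textit{$\PT$ phase transition
in multidimensional quantum systems}, J. Phys. A \textbf{45} (2012),
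425303; arXiv:1206.5100.

\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy, \textit{Real
Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{CG} E. Caliceti and S. Graffi, \textit{Convergent quantum
normal forms, $\PT$-symmetry and reality of the spectrum},
arXiv:1206.0582.

\bibitem{CGS} E. Caliceti, S. Graffi, and J. Sj\"ostrand,
\textit{$\PT$ symmetric non-selfadjoint operators, diagonalizable and
non-diagonalizable, with real discrete spectrum}, J. Phys. A \textbf{40}
(2007), 10155--10170; arXiv:0705.4218.

\bibitem{DDT} P. Dorey, C. Dunning, and R. Tateo, \textit{Spectral
equivalences, Bethe ansatz equations, and reality properties in
$\PT$-symmetric quantum mechanics}, J. Phys. A \textbf{34} (2001),
5679--5704.

\bibitem{DS} R. J. Duffin and A. C. Schaeffer, \textit{Khintchine's
problem in metric Diophantine approximation}, Duke Math. J. \textbf{8}
(1941), 243--255.

\bibitem{EE} D. E. Edmunds and W. D. Evans, \textit{Spectral Theory and
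Differential Operators}, Oxford University Press, Oxford, 1987.

\bibitem{FG} F. M. Fern\'andez and J. Garcia, \textit{Non-hermitean
hamiltonians with unitary and antiunitary symmetry}, arXiv:1309.0808.

\bibitem{Kato} T. Kato, \textit{On some Schr\"odinger operators with a
singular complex potential}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)
\textbf{5} (1978), 105--114.

\bibitem{LT} H. Langer and C. Tretter, \textit{A Krein space approach to
$\PT$-symmetry}, Czechoslovak J. Phys. \textbf{54} (2004), 1113--1120.

\bibitem{SW} J. R. Schrieffer and P. A. Wolff, \textit{Relation between
the Anderson and Kondo Hamiltonians}, Phys. Rev. \textbf{149} (1966),
491--492.

\bibitem{Shin} K. C. Shin, \textit{On the reality of the eigenvalues for
a class of $\PT$-symmetric oscillators}, Comm. Math. Phys. \textbf{229}
(2002), 543--564.

\bibitem{Sj92} J. Sj\"ostrand, \textit{Semi-excited states in
nondegenerate potential wells}, Asymptotic Anal. \textbf{6} (1992),
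29--43.

\bibitem{SjPT} J. Sj\"ostrand, \textit{$\PT$ symmetry and Weyl
asymptotics}, in: The Mathematical Legacy of Leon Ehrenpreis, Springer,
Milan, 2012.

\bibitem{Sp} V. G. Sprind\v{z}uk, \textit{Metric Theory of Diophantine
Approximations}, Winston, Washington, 1979.

\bibitem{Yo} H. Yoshida, \textit{A criterion for the non-existence of an
additional integral in Hamiltonian systems with a homogeneous
potential}, Physica D \textbf{29} (1987), 128--142.

\end{thebibliography}

\end{document}
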